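\documentclass[journal,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dec}{\mathsf{Decide}}

\begin{document}
\title{Adaptive Group Testing Attains the Entropy Bound\\ at Small Constant Prevalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Identifying $K$ defectives among $N$ items takes at least $\log_2\binom NK$ pooled tests. The best known adaptive algorithms exceed this bound by a constant number of tests per defective. For this reason the optimal number of tests has remained unknown, even to first order, when the defectives form a small constant fraction of the population. We show that the excess can be removed. There is an absolute constant $p_0>0$ such that, for $K\to\infty$ and $K\le p_0N$, the optimal worst-case number of tests is $\log_2\binom NK+o(K)$. If the items are defective independently with a fixed probability $p\le p_0$, the optimal expected number of tests is $Nh(p)+o(N)$, where $h$ is the binary entropy.

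Thus noiseless adaptive group testing has capacity exactly one bit per test on a whole interval of prevalences. The algorithms are deterministic and make no errors. The proof replaces an unbalanced test by almost perfectly balanced ones, obtained by adding partly tested items whose probability of being positive can be tuned to any precision. Preparing those items takes further unbalanced tests, but so few that the construction can be iterated. The constant $p_0$ is very small and is not optimized.
\end{abstract}

\section{Introduction}
Dorfman \cite{dorfman} introduced group testing as a way of screening a large population for a rare disease. A test is applied to a pool of items, and it is positive exactly when the pool contains a defective. In his model each of the $N$ items is defective independently with a fixed probability $p$, the prevalence. Sobel and Groll \cite{sobel} studied adaptive procedures for this model and compared them with the entropy bound $Nh(p)$. In the combinatorial version of the problem \cite{du}, exactly $K$ items are defective, and one asks for the smallest number $M(K,N)$ of adaptive tests that always suffices. The corresponding lower bound is $\log\binom NK$.

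The information-theoretic approach asks when such bounds are attained. Atia and Saligrama \cite{atia} treated group testing as channel coding and obtained mutual information bounds, with and without noise, for $K=o(N)$. They also raised the question of what happens when $K$ and $N$ grow at the same rate. Much is now known for $K=o(N)$ \cite{survey}. Adaptive testing attains $\log\binom NK$ to first order \cite{hwang,bja}. For $K=N^\theta$ the optimal non-adaptive constant is known \cite{opt}, as are exact thresholds for the standard designs under noise \cite{chen,spex}.

At constant prevalence, non-adaptive testing cannot improve on individual testing \cite{aldridge-na}, and tests with false positives and false negatives force order $N\log N$ tests \cite{hintze}. This leaves the noiseless adaptive model, which is the original problem of Sobel and Groll. Its answer has been known only where pooling is useless. Individual testing is optimal on average for $p>(3-\sqrt5)/2$ \cite{ungar}, and asymptotically optimal in the worst case for $K/N>1-\log_32$ \cite{riccio}. Hintze et al.\ \cite{hintze} record the threshold at lower prevalence as an open problem.

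The known upper bounds come from refinements of binary search. Hwang \cite{hwang} showed that $M(K,N)\le\log\binom NK+K+O(1)$. Allemann \cite{allemann} used overlapping pools to lower the excess to $0.187K+O(\log K)$ for $N\ge38K$. For independent items, Zaman and Pippenger \cite{zaman} analyzed the best \emph{nested} procedure, that is, one which keeps searching inside a positive pool until it finds a defective. Aldridge \cite{aldridge} obtained rates above $0.9$ bits per test in the worst case, and above $0.95$ on average, for all $p\le1/2$. None of these results shows whether some loss per defective is unavoidable.

We prove that no such loss is needed below an absolute constant prevalence $p_0$.
\begin{itemize}
\item {\bf Independent defectives:} For every fixed $p\le p_0$, the optimal expected number of tests per item converges to $h(p)$.
\item {\bf Worst case:} $M(K,N)=\log\binom NK+o(K)$ as $K\to\infty$, uniformly in $N\ge K/p_0$. This gives the leading term in the linear regime. For $K=o(N)$ it gives the second term, $M(K,N)=K\log(N/K)+K\log e+o(K)$.
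\item {\bf A bound for every input:} Both statements follow from one deterministic algorithm. On every defective set, its number of tests exceeds the self-information of that set by an arbitrarily small amount per item.
\end{itemize}
Table~\ref{tab} compares these results with earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Model & Lower bound & Earlier upper bound & This paper\\ \hline
Worst case, $K\le p_0N$ & $\log\binom NK$ & $\log\binom NK+0.187K+O(\log K)$ \cite{allemann} & $\log\binom NK+o(K)$\\ \hline
Independent, $p\le p_0$ & $Nh(p)$ & $Nh(p)+O(pN)$ \cite{zaman,aldridge} & $Nh(p)+o(N)$\\ \hline
\end{tabular}
\caption{Number of noiseless adaptive tests. In the first row $K\to\infty$. In the second, $p$ is fixed and $N\to\infty$.}
\label{tab}
\end{table}

Several classical ideas enter the proof. Pools that mix items with different histories go back to Sobel \cite{sobel60} and are also used in \cite{allemann}. Asking questions whose answers are equally likely is the principle of Horstein's feedback scheme \cite{horstein}, and our way of deciding a biased event by fair questions resembles the Knuth--Yao simulation of a biased coin \cite{knuth}. We handle worst-case inputs through the usual correspondence between code lengths and bets \cite{cover}. The iteration is in the spirit of von Neumann's construction of reliable circuits from unreliable parts \cite{neumann}. No result from these works is needed, apart from textbook lower bounds.

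Section~\ref{sec:setup} gives the model and our method of counting tests. Section~\ref{sec:main} proves the achievable bound, with two lemmas deferred to the appendices. Section~\ref{sec:lower} recalls the lower bounds, and Section~\ref{sec:opt} derives the optimal number of tests under each criterion. Section~\ref{sec:concl} concludes.

\section{Problem setup}\label{sec:setup}
\subsection{Notation}
\begin{itemize}
\item The defective set is $\G\subseteq\{1,\dots,N\}$. A set of items is \emph{positive} if it meets $\G$ and \emph{negative} otherwise. A test reveals this \emph{status} for one set.
\item We write $\log$ for $\log_2$, and $h(p)=-p\log p-(1-p)\log(1-p)$.
\item $P$ is the law under which the items are defective independently with probability $p$. The self-information of $\G$ is
\[
\imath_p(\G)=|\G|\log\frac1p+(N-|\G|)\log\frac1{1-p}.
\]
\end{itemize}

\subsection{Performance criteria}
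An algorithm chooses each test from the earlier outcomes, and $T(\G)$ is the number of tests it uses on $\G$. We consider two optimal values.
\begin{itemize}
\item $\overline T(p,N)$ is the minimum of $\mathbb E_PT(\G)$ over algorithms that always identify $\G$.
\item $M(K,N)$ is the minimum of $\max_{|\G|=K}T(\G)$ over deterministic algorithms that identify every $\G$ of the known size $K$.
\end{itemize}

\subsection{Counting tests against information}
In the construction $\G$ is arbitrary, and $P$ serves only for bookkeeping. The algorithm keeps a \emph{ledger} of true statements of the form ``$A$ is positive'' or ``$A$ is negative'', deduced from its tests. It need not record every test outcome. Unless we say otherwise, probabilities refer to $P$ conditioned on the current ledger.

Recording a statement of probability $r$ earns an \emph{income} of $\log(1/r)$. The \emph{cost} of a computation is its number of tests minus its income. By the chain rule, the total income is $-\log P(\text{ledger})$. This is at most $\imath_p(\G)$, since $\G$ satisfies the ledger. Hence
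\begin{equation}\label{eq:cost}
T(\G)\le\imath_p(\G)+\text{total cost}.
\end{equation}

Call an item \emph{good} if it belongs to a set recorded as negative. Delete the good items from the sets recorded as positive, and call the inclusion-minimal sets that result \emph{edges}. The ledger says exactly that the good items are not defective and that every edge is positive. An edge disappears when a proper subset of it becomes an edge. An item is \emph{resolved} if it is good or forms an edge by itself. Given the ledger, different connected components of the hypergraph of edges are independent.

Unresolved items that lie in no edge and are not in use form the \emph{stock}. Procedures take items from the stock and put them back when they are free again. If an item is needed and the stock is empty, the whole computation halts.

When a procedure receives a set that is positive with probability $\pi$, we give the set the \emph{weight} $-\ln(1-\pi)$. The sets held by one procedure will always come from different components, which their suppliers leave untouched. They are therefore independent until the holder records something about them, and we add weights under unions. Suppose such a union, of weight $s$, is an edge that meets no other edge of its holder. Then a sub-union of weight $u$ is positive with probability
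\begin{equation}\label{eq:sub}
\frac{1-e^{-u}}{1-e^{-s}}.
\end{equation}
This is at least $u/s$. It is at most $1.22u/s$ if $s\le0.41$, and at most $1.4u/s$ if $s\le0.7$.

\section{Main Result: Achievable bound}\label{sec:main}
\begin{theorem}\label{thm:main}
There is an absolute constant $p_0>0$ with the following property. For every $p\in(0,p_0]$ and $\delta>0$ there is a constant $C(p,\delta)$ such that, for every $N$, a deterministic adaptive algorithm identifies every $\G\subseteq\{1,\dots,N\}$ with
\[
T(\G)\le\imath_p(\G)+\delta N+C(p,\delta).
\]
\end{theorem}

\begin{remark}
Self-information is additive. We may therefore run the algorithm in parallel on disjoint groups of $\lceil C(p,\delta)/\delta\rceil$ items, at the price of replacing $\delta$ by $2\delta$. The number of stages and the pool sizes are then independent of $N$, and the running time is linear in $N$.
\end{remark}

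Throughout this section and the appendices, put
\[
\Lambda=\log(1/p),\qquad L=\lceil\Lambda^{1/2}\rceil,\qquad \eps=\Lambda^{-4}.
\]
The constants $c,c_1,C_1,C_2,\dots$, and those implied by $O(\cdot)$ and $\Omega(\cdot)$, are absolute. We choose $p_0$ last, so that $\Lambda$ is large compared with all of them, and $o(1)$ refers to $\Lambda\to\infty$. A quantity is \emph{bounded} if it has an upper bound that is independent of $N$, of $\G$ and of time. That bound may depend on $p$, $\delta$ and the other parameters of the construction.

\medskip\noindent{\bf Intuition:}
To reach the entropy bound, almost every test must be positive with probability almost exactly $1/2$. There are two obstacles.

The first is granularity. Adding one item to a pool changes its probability by an amount of order $p$, and $p$ is fixed. However, the probability in (\ref{eq:sub}) depends on the weight of the rest of the edge, which may in turn depend on other edges. Deep trees of overlapping edges will give us probabilities of any required precision.

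The second obstacle appears at the end of a binary search. If an isolated edge has two items, each is defective with probability $1/(2-p)>1/2$, and no balanced test can contain either. We avoid this position by placing in our edges some items, called anchors, which are more likely to be defective than the others.

Both remedies use unbalanced tests. The point of the proof is that they use much less than they provide.

\subsection{Servers}
The following definition describes a procedure that decides a set at a price close to the information gained.

\begin{definition}\label{def:server}
A \emph{$\delta$-server} is a deterministic procedure that serves a client as follows.
\begin{enumerate}
\item \emph{Queries.} The client submits a set $A$ and numbers $x,z>0$ with $z\le0.45$ and $x+z\le1-\delta$. The server reports the status of $A$ and leaves it to the client to record. It charges $\log(1/x)$ if $A$ is negative and $\log(1/z)$ if $A$ is positive.
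\item \emph{Anchors.} For a charge of $\delta\Lambda^{5/4}p$, the server lends an unresolved item, called an \emph{anchor}. Given the server's edges alone, the anchor is defective with a known probability in $[2p,6p]$. Anchors on loan lie in different components of the server's edges, and the server leaves these components untouched. Its edges contain no other item held by the client. An anchor may be returned once it is resolved or lies in no edge of the client. If it has been found defective, there is a further charge of $\delta\Lambda^{7/8}$.
\item \emph{Guarantee.} If the number of anchors on loan stays bounded, then the server holds a bounded number of unresolved items, and its cost never exceeds the sum of its charges by more than a bounded amount.
\end{enumerate}
The edges, items and cost of a server include those of any server that it calls.
\end{definition}

\begin{lemma}\label{lem:server}
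There is a constant $C_1\ge1$ such that the following hold for all sufficiently small $p$.
\begin{enumerate}
\item[(a)] A $(C_1/\Lambda)$-server exists.
\item[(b)] If a $\delta$-server exists and $\delta\le C_1/\Lambda$, then a $(\delta/2)$-server exists.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma~\ref{lem:server} there is a $\delta'$-server with $\delta'\le\min(\delta/2,1/2)$. Repeatedly take one item from the stock, query it with $x=(1-\delta')(1-p)$ and $z=(1-\delta')p$, and record the answer. The charge exceeds the income by $-\log(1-\delta')\le\delta$, and there are at most $N$ such queries. When the computation halts, a bounded number of items are unresolved, and we test them individually. The total cost is at most $\delta N$ plus a bounded amount, so (\ref{eq:cost}) gives the theorem.

\subsection{Ingredients of the construction}
Queries will be answered with the help of \emph{coins}. A coin is a set that is ordered with a nominal probability $y\in[10^{-3},1/2]$. It \emph{pays} $\log(1/y)$ if it is shown to be positive, $\log(1/(1-y))$ if it is shown to be negative, and nothing if it is left undecided. The next lemma holds whatever the statuses of the coins are.

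\begin{lemma}\label{lem:decide}
There is a constant $c>0$ with the following property. Let $x,z>0$, $z\le0.45$ and $1-x-z\ge s_0>0$. Suppose that ordering a coin incurs a fee of at most $cs_0/3$. Then the status of any set $A$ can be found so that
\[
\text{tests}+\text{fees}-\text{payments}\le
\begin{cases}\log(1/x)&\text{if $A$ is negative,}\\ \log(1/z)&\text{if $A$ is positive.}\end{cases}
\]
The numbers of tests and of coins are at most some $D(s_0)$.
\end{lemma}
The proof is in Appendix A.

The remaining lemmas concern a client of a $\delta$-server with $\delta\le C_1/\Lambda$. For such a client we count the server's charges in place of the server's cost. By the guarantee, this understates the true cost by at most a bounded amount.

\begin{lemma}\label{lem:query}
Let $A$ be positive with probability $r\in(0,0.42]$. The client can find and record its status with any one of the following guarantees.
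\begin{enumerate}
\item[(a)] The cost is at most $2\delta$.
\item[(b)] If $r\ge0.1$ and $\delta\le g\le0.01$, the cost is $-g$ when $A$ is negative and $O(g)$ when $A$ is positive.
\item[(c)] If $0\le g=O(1)$ and $r2^g\le1/4$, the cost is $-g$ when $A$ is positive and $O(\delta+rg)$ when $A$ is negative.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The cost is $\log((1-r)/x)$ in the negative case and $\log(r/z)$ in the positive case. For (a), take $(x,z)=(1-\delta)(1-r,r)$. For (b), take $x=(1-r)2^g$ and $z=1-\delta-x$, so that $r-2g\le z\le r$. For (c), take $z=r2^g$ and $x=1-\delta-z$.
\end{IEEEproof}

Parts (b) and (c) let the client bet on an outcome that would cause it extra work. This is how we obtain bounds for every $\G$.

A \emph{cell} consists of one anchor and $L$ items from the stock. Its weight lies in $[Lp,(L+7)p]$. Forming cells of total weight $s$ therefore costs at most $s\delta\Lambda^{3/4}$. Cells that are no longer needed are taken apart and their anchors are returned.

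\begin{lemma}\label{lem:edge}
\begin{enumerate}
\item[(a)] At cost $O(\delta\Lambda^{3/4})$, the client can create an edge of weight in $[0.39,0.41]$ that is a union of cells. Alternatively, it can require cells and single stock items each to contribute weight $0.2+o(1)$.
\item[(b)] Let an edge of weight at most $0.41$ be a union of $m$ cells, and suppose it meets no other edge of the client. The client can \emph{dissolve} it, meaning find one defective in it and free all its unresolved items, at cost $O(\delta\log m+\delta\Lambda^{7/8})$. This is always $O(\delta\Lambda)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) Assemble such a set and query it by Lemma~\ref{lem:query}(b) with $g=\delta\Lambda^{3/4}$. Repeat until the answer is positive. A failed attempt costs at most $0.41g-g<0$, and the last attempt costs $O(g)$.

(b) We use Lemma~\ref{lem:query}(a) throughout. While $m\ge3$, query the union of $\lfloor m/3\rfloor$ cells. By (\ref{eq:sub}) its probability is at most $1.22/3+o(1)<0.42$. The edge is replaced by this union or by its complement. After $O(\log m)$ queries at most two cells remain.

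Set one anchor aside. If there is a second anchor, query it; its probability is $O(1/L)$. Then query the other items one at a time, stopping at the first positive answer. The anchor set aside is still in the edge, so each of these items has probability at most
\[
\frac{p}{1-(1-p)(1-2p)}=\frac1{3-2p}<0.42.
\]
If all answers are negative, that anchor is defective. This stage uses $O(L)$ queries and finds at most one defective anchor. Finally, $\log m\le\Lambda$.
\end{IEEEproof}

Cells alone give weights only to within about $Lp$. Finer adjustments come from the following device. Let $J=[8\eps,8.5\eps]$.

\begin{definition}\label{def:tuner}
An \emph{$(m,\eta)$-tuner} is a subroutine of the client that works in sessions. In one session it fills up to $m$ orders from its user. An order $w\in J$ is filled by a set $X$ whose weight is within $\eta$ of $w$. These sets come from different components, which the tuner leaves untouched until the user closes the session. On closing, the tuner finds the status of every $X$.

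The user must ensure that, at closing time, each $X$ is entirely good, or meets none of the user's edges, or lies in just one of them, $X\cup F$. In the last case, if that edge were omitted, $F$ would be disconnected from all the ordered sets and would be positive with probability at least $10^{-4}$. The tuner's statements then reduce this edge to $F$ if $X$ is negative, and make it disappear if $X$ is positive.
\end{definition}

\begin{lemma}\label{lem:tuner}
There is a constant $C_2$ such that, for every $\eta>0$ and all sufficiently large $m$, an $(m,\eta)$-tuner exists with the following properties. It holds a bounded number of items. Its total cost is at most $C_2\delta m/\Lambda$ per session, plus a bounded amount.
\end{lemma}
The proof is in Appendix B. The essential feature is that $C_2$ does not depend on the precision $\eta$.

\subsection{Proof of Lemma \ref{lem:server}}
We begin with part (b). The new server acts as a client of the given $\delta$-server.

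\medskip\noindent{\bf Coins:}
Take an $(m,\delta/\Lambda)$-tuner with $m\ge2D(\delta/2)$. We also keep some edges made of cells, called \emph{pads}. A pad is used at most once in each tuner session. When no unused pad is available, we create one by Lemma~\ref{lem:edge}(a). A pad with fewer than $\Lambda^8$ cells is dissolved.

To fill an order for a coin with nominal probability $y$, take an unused pad $E$. By (\ref{eq:sub}), the probabilities of the initial segments of its cells rise from $0$ to $1$ in steps of $O(\Lambda^{-8})$. Since $J$ has length $\Lambda^{-4}/2$, there is a segment $V$ whose probability $\pi$ satisfies
\[
w:=-\ln(1-y)+\ln(1-\pi)\in J.
\]
Order a set $X$ of weight $w$ from the tuner, and let the coin be $V\cup X$. Its probability is within $\delta/\Lambda$ of $y$. The coins of one session lie in different components. Recording the status of a coin therefore earns its payment, up to an error $O(\delta/\Lambda)$.

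We close the session at the end of a query as soon as it has filled at least $m/2$ orders. No session then has more than $m$ orders. The condition of Definition~\ref{def:tuner} holds with $F=V$, because $9\cdot10^{-4}\le\pi\le1/2$. The tuner costs $O(\delta/\Lambda)$ per coin.

After closing, a used pad $E$ has become $E\setminus V$ if its coin was negative. It has become $V$ if its coin was positive and $X$ was negative. Otherwise it is still $E$. By the bounds following (\ref{eq:sub}), it retains at least a fraction $10^{-4}$ of its cells in every case. A new pad has $2^{(1-o(1))\Lambda}$ cells, so it supplies $\Omega(\Lambda)$ coins before it is dissolved. By Lemma~\ref{lem:edge}, creating and dissolving it costs
\[
O(\delta\Lambda^{3/4})+O(\delta\log\Lambda+\delta\Lambda^{7/8})=O(\delta\Lambda^{7/8}).
\]
Only a bounded number of pads exist at any time. Up to a bounded amount, all these costs and the errors in the payments are thus covered by a fee of $O(\delta\Lambda^{-1/8})$ per coin.

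\medskip\noindent{\bf Queries:}
For large $\Lambda$ this fee is at most $c\delta/6$. We answer each query by Lemma~\ref{lem:decide} with $s_0=\delta/2$. Of what that procedure learns, we record only the statuses of the coins that it decides. The charges in Definition~\ref{def:server} cover the cost.

\medskip\noindent{\bf Anchors:}
A \emph{support} is an edge of the second kind in Lemma~\ref{lem:edge}(a). We lend its single items as anchors, one at a time. A new support is created only when every existing support has an item on loan. The cells of a support keep its weight $s$ in $[0.19,0.41]$. Each anchor therefore has probability $p/(1-e^{-s})\in[2p,6p]$.

A support ends in one of two ways. If one of its anchors is found defective, the edge disappears and its other items are free. The charge $(\delta/2)\Lambda^{7/8}$ then covers the creation cost $O(\delta\Lambda^{3/4})$. If instead all its single items are found good, we dissolve the remaining cells at cost $O(\delta\Lambda)$. In this case the support has made at least $0.1/p$ loans. It has collected at least $\delta\Lambda^{5/4}/20$, which covers both creation and dissolution.

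If the new server has a bounded number of anchors on loan, it has a bounded number of supports. It then holds a bounded number of items and borrows a bounded number of anchors from the old server. The work in progress has bounded cost, since completed failed attempts have negative cost. This proves (b).

\medskip\noindent{\bf The first server:}
For part (a), use pads of single stock items and no tuner. To create a pad, test sets of $\lceil\ln2/(-\ln(1-p))\rceil$ items directly, recording the outcomes, until one is positive. Each negative outcome earns at least $1$, so the cost is at most $1$.

A pad with $n<\Lambda^2$ items is dissolved by ordinary halving, again recording the outcomes. This takes at most $\lceil\log n\rceil$ tests. It proves that a particular item is defective, an event of probability at most $1.4/n$ by (\ref{eq:sub}). Its cost is therefore less than $2$.

A coin is now an initial segment of a pad, with probability within $O(\Lambda^{-2})$ of $y$. The coins of one query come from different pads. As before, a pad supplies $\Omega(\Lambda)$ coins, so a fee of $O(1/\Lambda)$ per coin suffices. Lemma~\ref{lem:decide} gives the query service with $\delta=C_1/\Lambda$, for a suitable $C_1\ge1$.

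For anchors, use supports of single items with total weight $0.4+o(1)$. Create them with the query service just built and Lemma~\ref{lem:query}(b), taking $g=\delta$, at cost $O(\delta)$. Lend only items from a fixed half of the support. If all of these are found good, dissolve the other half by halving, at cost less than $2\le2\delta\Lambda$. The anchor charges cover these costs exactly as above. This proves (a).

\section{Lower Bound}\label{sec:lower}
The matching lower bounds are standard \cite{cover,survey}. The outcome sequences of an error-free algorithm form a prefix code for the defective set. Hence
\begin{equation}\label{eq:lower}
M(K,N)\ge\log\binom NK,\qquad \overline T(p,N)\ge Nh(p).
\end{equation}
If an algorithm uses at most $T$ tests and errs with probability $P_e$ under $P$, Fano's inequality gives
\begin{equation}\label{eq:fano}
T\ge Nh(p)-P_eN-1.
\end{equation}

\section{The optimal number of tests}\label{sec:opt}
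In this section $o(\cdot)$ refers to $N\to\infty$.

\subsection{Independent defectives}
\begin{theorem}\label{thm:avg}
For every $p\in(0,p_0]$,
\[
\lim_{N\to\infty}\frac{\overline T(p,N)}N=h(p).
\]
Moreover, $h(p)$ is the infimum of the numbers $a$ for which at most $aN$ tests identify $\G$ with error probability tending to zero.
\end{theorem}
\begin{IEEEproof}
We have $\mathbb E_P\,\imath_p(\G)=Nh(p)$. The limit follows from Theorem~\ref{thm:main} and (\ref{eq:lower}), since $\delta$ is arbitrary. By the law of large numbers, the same algorithm finishes within $(h(p)+2\delta)N$ tests with probability tending to one. Together with (\ref{eq:fano}), this gives the second claim.
\end{IEEEproof}

\subsection{Worst case}
\begin{theorem}\label{thm:worst}
As $K\to\infty$, uniformly over $N\ge K/p_0$,
\[
M(K,N)=\log\binom NK+o(K).
\]
\end{theorem}
\begin{IEEEproof}
By (\ref{eq:lower}) only the upper bound is needed. It suffices to prove it along sequences for which $K/N$ converges. If the limit is $p>0$, then $\log\binom NK=Nh(p)+o(N)$, and every $\G$ of size $K$ has $\imath_p(\G)=Nh(p)+o(N)$. The claim follows from Theorem~\ref{thm:main}.

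Now let $K/N\to0$, and fix $\rho\in(0,p_0]$. Choose an integer $j$ with $2^jK/N\in(\rho/2,\rho]$. Passing to a subsequence, we may assume that $2^jK/N\to p\in[\rho/2,\rho]$. Divide the items into $N'=\lceil N/2^j\rceil=K/p+o(K)$ groups of size at most $2^j$. Let $K-r$ be the number of positive groups. We proceed in three steps.

First, treat each group as one item and apply Theorem~\ref{thm:main} with $\delta=p^2$. This finds the positive groups, and hence $r$. The number of tests is at most
\[
(K-r)\log\frac1p+K\log e+O(pK)+o(K).
\]
Second, find one defective in each positive group by halving. This takes at most $(K-r)j$ tests.

Third, if $r>0$, divide the other items of the positive groups into $r$ sets of size at most $2^{j+1}K/r$. Test each set. While it is positive, remove one defective by halving and test it again. This takes at most $r(j+\log(K/r)+4)$ tests.

The total is at most
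\[
K\Big(j+\log\frac ep\Big)+r\log\frac{16pK}r+O(pK)+o(K).
\]
The second term is $O(pK)$ for every $r$. The first equals $K\log(eN/K)+o(K)=\log\binom NK+o(K)$. The excess is thus $O(\rho K)+o(K)$, and $\rho$ is arbitrary.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
Below a constant prevalence, pooled tests identify the defective set as efficiently, to first order, as unrestricted yes/no questions. This holds both on average and in the worst case. Some restriction on the prevalence is necessary, because $\overline T(p,N)=N>Nh(p)$ for $(3-\sqrt5)/2<p<1/2$ \cite{ungar}.

Our proof gives a very small $p_0$ and a very large $C(p,\delta)$, so it determines the limit without giving a practical procedure. The largest prevalence at which the entropy bound is attained remains open. So do the true order of the $o(K)$ term and the conjecture of Hu, Hwang and Wang \cite{hhw} that $M(K,N)=N-1$ for $K<N\le3K$.

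\section*{Appendix A: Proof of Lemma \ref{lem:decide}}
We define a recursive procedure $\Dec(A;x,z)$. Call $s=1-x-z$ its \emph{slack}, and call tests plus fees minus payments its \emph{expense}. If $x\le1/2$, the procedure tests $A$ directly, which meets both bounds. Otherwise $s<1/2$.

We will check that a call makes at most two recursive calls, each with positive parameters, last parameter at most $0.45$, and slack at least $(1+c/3)s$. The depth of the recursion is then bounded in terms of $s_0$. This gives $D(s_0)$, and it lets us assume the expense bound for the recursive calls.

Let $x>1/2$, and put
\[
\lambda=1+cs,\qquad x_1=\max(\lambda x,\,0.501),\qquad z_1=\lambda z,\qquad s_1=1-x_1-z_1.
\]
If $x_1\ne\lambda x$, then $s>0.049$ and $x_1-\lambda x<0.001$. So $s_1\ge0.97s$ in all cases, provided $c$ is small.

The call itself will order at most three coins, with total fee at most $cs\le\log\lambda$. Leaving these fees aside, it is enough to reach one of three outcomes:
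\begin{itemize}
\item $A$ is shown to be negative, at expense at most $\log(1/x_1)$;
\item $A$ is shown to be positive, at expense at most $\log(1/z_1)$;
\item the expense is at most $-2\log\lambda$, and we \emph{restart} by calling $\Dec(A;x/\lambda,z/\lambda)$.
\end{itemize}
The slack of a restart is $s(1+c)/(1+cs)\ge(1+c/3)s$, as required.

\medskip\noindent{\bf Case $x_1>0.78$.}
Order a coin $Y$ with $y=1-1/(2x_1)\in(0.35,0.5)$, and test $A\cup Y$. If the test is negative, the expense is $1+\log(1-y)=\log(1/x_1)$.

Otherwise call $\Dec(A;2x_1y,2z_1)$. Here $2z_1<0.44$, and the slack is $2s_1$ because $2x_1y=2x_1-1$. If $A$ is positive, the expense is at most $1-\log(2z_1)=\log(1/z_1)$. If $A$ is negative, then $Y$ is positive, and the expense is at most $1-\log(2x_1y)+\log y=\log(1/x_1)$.

\medskip\noindent{\bf Case $x_1\le0.78$.}
Choose $\beta$ from the following table. The last three columns are bounds valid on the given range.
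\[
\begin{array}{c|c|c|c|c}
x_1&\beta&1-\dfrac1{(2-\beta)x_1}&\dfrac{2-\beta-1/x_1}{1-\beta}&(1-\beta)x_1\\[2mm] \hline
{[0.501,0.64]}&0&\ge0.0019&\le0.44&\le0.64\\
(0.64,0.70]&1/4&\ge0.1&\le0.44&\le0.64\\
(0.70,0.78]&1/2&\ge0.04&\le0.44&\le0.64
\end{array}
\]
Order a coin $V$ with nominal probability $v=\beta/(2\lambda^2)$, or take $V=\emptyset$ if $\beta=0$. Order a coin $Y$ with nominal probability $y$ defined by
\[
(1-v)(1-y)x_1=\tfrac12.
\]
The third column gives $y\ge10^{-3}$, and clearly $y\le1/2$. Test $A\cup V\cup Y$. If the test is negative, the expense is $1+\log((1-v)(1-y))=\log(1/x_1)$.

Suppose it is positive. We next find the status of $V$. Not counting the payment of $V$ itself, this can be done at expense $\log(1/\beta)$ if $V$ is positive and $\log(1/(1-\beta))$ if $V$ is negative. For $\beta=0$ there is nothing to do, and for $\beta=1/2$ we test $V$. For $\beta=1/4$, order a coin $Z$ with nominal probability $1/3$. Test $V\cup Z$, and if it is positive test $V$. The expense is $2$ if $V$ is positive. Otherwise it is $1-\log(3/2)$ or $2-\log3$, and both equal $\log(4/3)$.

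If $V$ is positive, the expense so far is $1-\log\beta+\log v=-2\log\lambda$, and we restart. If $V$ is negative, the expense so far is $\log\mu$, where $\mu=2(1-v)/(1-\beta)$. In that case call $\Dec(Y;x',z')$ with
\[
x'=\mu(1-y)z_1,\qquad z'=\lambda^2\mu y.
\]
If $Y$ is negative, then $A$ is positive, and the expense is at most $\log\mu-\log x'+\log(1-y)=\log(1/z_1)$. If $Y$ is positive, the expense is at most $\log\mu-\log z'+\log y=-2\log\lambda$, and we restart.

It remains to check the parameters of the call on $Y$. From the definition of $y$,
\[
x'=\frac{z_1}{(1-\beta)x_1},\qquad z'=\frac{2-\beta-1/x_1}{1-\beta}+O(cs).
\]
For small $c$, the table gives $z'\le0.45$ and
\[
1-x'-z'=\frac{s_1}{(1-\beta)x_1}-O(cs)\ge1.4s.
\]
This completes the proof.

\section*{Appendix B: Proof of Lemma \ref{lem:tuner}}
Filling every order with the empty set gives an $(m,9\eps)$-tuner of cost zero. So it suffices to assume the lemma for some $\eta\le9\eps$ and prove it for $\eta/2$, with the same $C_2$.

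Choose $\sigma\le\eps\eta$ such that $0.2/\sigma$ is an integer. Put
\[
\Gamma=\{0.2,\,0.2+\sigma,\dots,0.4\},\qquad R=\lceil\Lambda^2\rceil,\qquad B=\lceil4m/c_1\rceil,
\]
where $c_1$ is defined in Step 2. Take a $(\lceil\Lambda\rceil B,\eta)$-tuner, which we call the \emph{parent}. The new tuner works with one \emph{batch} of edges at a time. A batch uses a single session of the parent and serves up to $R$ sessions of the new tuner. New batches are built only when a session is to be opened.

\medskip\noindent{\bf Step 1: Building a batch.}
Open a session of the parent. Make attempts as follows, until $B$ have succeeded or $\lceil\Lambda\rceil B$ have been made.

Form \emph{blocks} $F_1,\dots,F_R$, each a union of cells, with weights $u_a\in[\eps,\eps+2Lp]$. The \emph{profile} of the attempt is the vector $(\lfloor Ru_a/\sigma\rfloor)_{a\le R}$. The number of possible profiles does not depend on $m$. For each profile we run cyclically through $\Gamma$, moving on after each success with that profile. Let $\gamma$ be the current value, which we call the \emph{target}.

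Since a cell has weight $o(\eps)$, we can form a union of cells $F_0$, of weight $u_0$, such that $\gamma-\sum_{a=0}^Ru_a\in J$. Order a set $X'$ of this weight from the parent. The set
\[
X'\cup F_0\cup F_1\cup\dots\cup F_R
\]
has weight within $\eta$ of $\gamma$. Also $u_0\ge0.19$, because $R\eps=o(1)$. Query this set by Lemma~\ref{lem:query}(b) with $g=\delta\Lambda^{3/4}$. The attempt succeeds if the set is positive, and the set is then an edge of the batch. Including the cells, a success costs $O(\delta\Lambda^{3/4})$ and a failure costs at most $-\delta\Lambda^{3/4}/2$.

If fewer than $B$ attempts succeed, go to Step 4. Otherwise call the $|\Gamma|$ edges of one full cycle, for one profile, a \emph{series}. Each profile leaves fewer than $|\Gamma|$ edges outside its series. For large $m$, at least $B/2$ edges therefore belong to series.

\medskip\noindent{\bf Step 2: Filling orders.}
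Session $a$ of the batch uses the blocks $F_a$. An edge of the batch \emph{dies} when one of its blocks is found positive. Steps 3 and 4 ensure that, when session $a$ opens, fewer than $c_1B/2$ edges are dead, and $F_1,\dots,F_{a-1}$ are good in all the others. By (\ref{eq:sub}), the block $F_a$ of a live edge is handed to the user with weight
\[
\psi(s,u_a)=-\ln\Big(1-\frac{1-e^{-u_a}}{1-e^{-s}}\Big),
\]
where $s$ is the remaining weight of the edge. For $s\in[0.19,0.41]$ and $u\in[\eps,2\eps]$, we have $\partial\psi/\partial s=O(\eps)$ and $\partial\psi/\partial u=O(1)$.

Fix a series, and let $\bar u_1,\dots,\bar u_R$ be the block weights of one of its members. Define
\[
\varphi(\gamma)=\psi\Big(\gamma-\sum_{i<a}\bar u_i,\ \bar u_a\Big).
\]
For a live member with target $\gamma$, the weight $\psi(s,u_a)$ differs from $\varphi(\gamma)$ by $O(\eps\eta+\sigma)$. Moreover $\varphi(\gamma)=(1+o(1))\eps/(1-e^{-\gamma})$, so $\varphi(0.2)>5\eps$ and $\varphi(0.4)<3.5\eps$. Consecutive values of $\varphi$ on $\Gamma$ differ by at most $\Delta=C_3\eps\sigma$. Every point of $[3.5\eps,5\eps]$ is thus within $\Delta$ of one of these values.

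Given an order $w\in J$, consider the points $t_i=3.5\eps+3i\Delta$ that lie in $[3.5\eps,3.9\eps]$. The points $w-t_i$ lie in $[4.1\eps,5\eps]$. All these points are at least $3\Delta$ apart, so the members of the series whose values of $\varphi$ are nearest to them are distinct. Pair the member nearest to $t_i$ with the member nearest to $w-t_i$. This gives at least $0.4/(3C_3\sigma)\ge2c_1|\Gamma|$ disjoint pairs, for an absolute constant $c_1>0$. Over all series there are at least $c_1B$ disjoint pairs.

Fewer than $c_1B/2$ edges are dead, and fewer than $2m\le c_1B/2$ have been used in this session. Some pair therefore consists of two live, unused edges. Fill the order with the union of their blocks $F_a$. Its weight differs from $w$ by
\[
O(\eps\eta+\sigma)=O(\eps\eta)\le\eta/2.
\]
Different edges of the batch lie in different components, so the same is true of the sets supplied.

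\medskip\noindent{\bf Step 3: Closing a session.}
We find the status of $F_a$ in every live edge, whether or not it was used. Each block not yet known to be good has probability $O(\eps)$. Indeed, this is true without the user's edges. By Definition~\ref{def:tuner}, at most one of those affects the block, and conditioning on it multiplies the probability by at most $10^4$. This remains true as other blocks are decided.

Divide the undecided blocks into at most $B/\Lambda+1$ groups of at most $\lceil\Lambda\rceil$ blocks, and treat the groups in turn. For each group, form a union of cells $U$ with weight in $[\Lambda^{-2},2\Lambda^{-2}]$. The union of $U$ and the group has probability $O(\Lambda^{-2})$. Query it by Lemma~\ref{lem:query}(c) with $g=C_6\delta\Lambda$, which is $O(1)$ since $\delta\le C_1/\Lambda$. If it is negative, the group has cost $O(\delta)$, including the cells of $U$.

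If it is positive, query each block of the group by Lemma~\ref{lem:query}(c) with $g=C_5\delta\Lambda$. As long as the new edge exists it contains $U$, so each block has probability $O(\eps)/\Omega(\Lambda^{-2})=O(\Lambda^{-2})$. A negative block costs $O(\delta)$.

A positive block is contained in every edge of the client that meets it, so those edges disappear. We dissolve the block at cost $O(\delta\Lambda)$ and free the other cells of the dead edge. The query has cost $-C_5\delta\Lambda$, so each death leaves a surplus of at least $(C_5-O(1))\delta\Lambda$.

If all blocks of the group are negative, then $U$ is an edge, and we dissolve it. Otherwise $U$ is free. We take $C_6$ large enough that the gain $C_6\delta\Lambda$ from the group query covers the negative blocks and the dissolution of $U$.

Thus, for large $m$, closing a session costs $O(\delta B/\Lambda)$, with the surpluses from deaths set aside.

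\medskip\noindent{\bf Step 4: Ending a batch.}
A batch ends if building fails, if at least $c_1B/2$ edges are dead after a closing, or if it has served $R$ sessions. We then close the parent's session. The condition of Definition~\ref{def:tuner} holds because every live edge contains its own $F_0$. After this, each live edge has either disappeared or become a union of cells, which we dissolve.

Call the \emph{overhead} of the batch the cost of its successful attempts, of the parent's session, and of these final dissolutions. The parent's session accounts for
\[
C_2\delta\lceil\Lambda\rceil B/\Lambda\le2C_2\delta B\le\delta\Lambda B,
\]
provided $\Lambda\ge2C_2$. The overhead is therefore at most $C_4\delta\Lambda B$, where $C_4$ does not depend on $C_2$. It is paid for as follows.
\begin{itemize}
\item If building failed, there were at least $(\Lambda-1)B$ failed attempts. Each gained at least $\delta\Lambda^{3/4}/2$, and together they cover the overhead.
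\item If at least $c_1B/2$ edges died, their surpluses cover the overhead once $C_5$ is large enough in terms of $C_4/c_1$.
\item If the batch served $R$ sessions, the overhead is at most $C_4\delta B/\Lambda$ per session.
\end{itemize}
The total cost is thus $O(\delta B/\Lambda)=O(\delta m/\Lambda)$ per session, plus bounded amounts for the batch in progress and for the parent. The constants were chosen in the order $C_3,c_1,C_4,C_5,C_6$, and none depends on $C_2$ or $\eta$. We may therefore take $C_2$ to be the constant implied in this last bound. The tuner holds only one batch, one set $U$ and the items of its parent, so it holds a bounded number of items. This completes the induction.

\end{document}
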